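# Optimal Truncation and Certification of a Generalized Gibbs Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrable many-body systems have extensively many conserved quantities, and it is unclear how many of them are needed to predict a measurement. For a split one-dimensional Bose gas, Langen *et al.* found that ten Lagrange multipliers describe correlation functions up to tenth order. They conjectured that far fewer multipliers than particles suffice for most realizable initial states. We prove this conjecture for the trapped phonon model used to analyze their experiment. Whenever the full generalized Gibbs ensemble applies, $O(1/\varepsilon^2)$ multipliers reproduce phase correlation functions of all orders across the bulk of the cloud with an error of order $\varepsilon$. This number is independent of the atom number, and its scaling with $\varepsilon$ is optimal. We further show that agreement with a generalized ensemble at fourth order enforces agreement at every order. For the interacting Lieb-Liniger gas we obtain a similar count for bounded charges.

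---

The maximum-entropy principle is useful because a few constraints predict many observations [1]. Integrable systems put this economy in doubt. Their steady states are described by a generalized Gibbs ensemble (GGE) [2],

$$\hat\rho=\frac1Z\exp\Big(-\sum_m\lambda_m\hat{\mathcal I}_m\Big),\tag{1}$$

in which the number of conserved quantities $\hat{\mathcal I}_m$, and hence of Lagrange multipliers $\lambda_m$, grows with the particle number $N$.

Langen *et al.* observed such an ensemble in the relative phase of a coherently split one-dimensional (1D) Bose gas [3]. Ten fitted multipliers described their data, and the description was checked on examples of correlation functions up to tenth order. This left two questions. Do far fewer than $N$ multipliers suffice in general, as they conjectured? And can a test of finite order exclude deviations at higher orders?

Since then, relaxation to a GGE has been derived for homogeneous free systems with clustering initial states [4–6], and the emergence of Gaussian correlations has been observed [7]. Ensembles truncated to a subset of charges have been studied in spin chains and in the Lieb-Liniger model [8–10]. Closest to the present work are methods that select the relevant charges [11–13]. In particular, Sels and Wouters proposed to add the worst-predicted operators one after another [12]. Ulčakar and Lenarčič found numerically that a related iteration for dissipative systems converges in a few steps [13]. To our knowledge, no bound on the number of charges was known that is uniform in both the system size and the initial state.

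Here we prove such a bound, show that it is optimal, and reduce the test of the GGE to four-point functions. All proofs are given in the Supplementary Materials.

We use the model of Ref. [3]. In a harmonic trap of frequency $\omega$ and Thomas-Fermi radius $R$, the relative phase $\varphi(z)$ is carried by phonons with [14,15]

$$H=\sum_{m=1}^M\hat E_m,\qquad \hat E_m=\hbar\omega_m\big(\hat n_m+\tfrac12\big),\qquad \omega_m=\omega\sqrt{m(m+1)/2}.\tag{2}$$

The cutoff retains modes down to the length $\ell=R/M$. The thermodynamic limit is taken at fixed interaction strength, central density and $\ell$, so that $\omega R$ is fixed and $M\propto N$. The initial state may be mixed, correlated and non-Gaussian. We require only

$$\langle\hat n_m\rangle>0,\qquad\langle\hat E_m^2\rangle\le E_*^2\qquad\text{for all }m,\tag{3}$$

with $E_*$ independent of $N$. The mode temperatures need not vary smoothly with $m$.

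The phase is recorded on $L$ pixels of fixed size $a$ in the region $|z|\le x_0R$, where $x_0<1$. Let $\Phi_j$ be the phase difference across pixel $j$. A correlation function of any order, with its points on pixel boundaries, takes the form

$$C(f)=\big\langle e^{i\varphi(z_1)-i\varphi(z_2)+i\varphi(z_3)-\cdots}\big\rangle=\Big\langle\exp\Big(i\sum_jf_j\Phi_j\Big)\Big\rangle,\qquad p=\sum_j|f_j|,\tag{4}$$

with integers $f_j$. The number $p$ is at most the total length, in pixels, of the pairs $(z_1,z_2),(z_3,z_4),\dots$. These pairs may lie arbitrarily far from each other. We define the steady-state value $\bar C(f)$ as the infinite-time average.

Writing $\Phi_j=\sum_mu_{mj}(b_m+b_m^\dagger)$, the time average of $\Phi_j\Phi_l$ is the conserved charge

$$\hat X_{jl}=\sum_m(2\hat n_m+1)u_{mj}u_{ml}.\tag{5}$$

We set $\hat V_f=\sum_{jl}f_jf_l\hat X_{jl}$. The full GGE, which fixes all $M$ occupations, predicts $C_{\rm GGE}(f)=e^{-\langle\hat V_f\rangle/2}$. Our bounds contain two constants that do not depend on $N$ and are given in Eq. (S2). The constant $s$ bounds the phase variance across a pixel, and $h$ bounds the entropy per mode.

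We first determine the steady state. This requires some care because the trap spectrum has exact resonances, such as $\omega_8=6\omega_1$.

*Result 1.* For every initial state obeying Eq. (3) and every $f$,

$$\big|\bar C(f)-\langle e^{-\hat V_f/2}\rangle\big|\le\frac{s^2p^4}{2M},\qquad
|\bar C(f)-C_{\rm GGE}(f)|\le s^2p^4\Big(\frac1{2M}+\frac\Gamma8\Big),\tag{6}$$

where $\Gamma=(ME_*)^{-2}\sum_{m,m'}|{\rm Cov}(\hat E_m,\hat E_{m'})|$.

The full GGE therefore applies unless a finite fraction of all pairs of modes have correlated occupations. For independent modes, as in the idealized splitting of Ref. [3], $\Gamma\le1/M$.

We now count multipliers. The charges must be drawn from a catalogue that is fixed in advance, since otherwise $\ln\hat\rho$ itself could serve as a single charge. Our catalogue consists of the $\hat X_{jl}$ and one further conserved quantity, $\hat J=\sum_m\hat E_m^2/E_*^2$. For a set $\Omega$ of pixel pairs, let $\hat\rho_\Omega$ maximize the entropy subject to two conditions: $\langle\hat X_{jl}\rangle$ has its initial value for all $(j,l)\in\Omega$, and $\langle\hat J\rangle\le2M$. This is a GGE with $|\Omega|+1$ multipliers,

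$$\hat\rho_\Omega\propto\exp\Big(-\sum_{(j,l)\in\Omega}\lambda_{jl}\hat X_{jl}-\lambda_0\hat J\Big).\tag{7}$$

*Result 2.* For every initial state obeying Eq. (3) and every $\varepsilon>0$, there is a set $\Omega$ such that, for all $f$,

$$|\Omega|\le\frac{2hs^2}{\varepsilon^2},\qquad |C_\Omega(f)-C_{\rm GGE}(f)|\le\varepsilon p^2+\frac{3s^2p^4}{4M}.\tag{8}$$

Together with Result 1, this proves the conjecture of Ref. [3] for the model (2). The number of multipliers stays bounded as $N\to\infty$, even when the field of view grows with the cloud. A single ensemble serves all orders and all positions.

The set $\Omega$ is built by the iteration of Ref. [12]. We bound its length by an entropy-increment argument, an idea from graph regularity and statistical learning [16,17]. Each badly predicted charge lowers the entropy by an extensive amount once it is imposed, and only an extensive amount is available. The charge $\hat J$ makes this work for bosons. It prevents the ensemble from meeting a constraint by placing a macroscopic energy in one mode at little cost in entropy.

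No other choice of charges improves the scaling with $\varepsilon$.

*Result 3.* Let the pixels fill the field of view, with $a\ge16\ell/(\pi\sqrt{1-x_0^2})$ and $E_*\ge2\hbar\omega_M$. There are constants $c_0,\varepsilon_0>0$ such that the following holds for each $\varepsilon<\varepsilon_0$ and all sufficiently large $N$. Suppose that a list of predictions contains, for every GGE obeying Eq. (3), an entry that gives its two- and four-point functions to within $\varepsilon$. Then the list has at least $L^{c_0/\varepsilon^2}$ entries.

Consider any scheme that picks $K$ charges from a catalogue of size polynomial in $N$ and records their values to $O(\log N)$ digits. It can produce only $N^{O(K)}$ predictions, so it needs $K\ge{\rm const}/\varepsilon^2$. The construction behind Result 2 can be run in this finite-precision form and attains the bound up to a constant factor.

We turn to the higher-order correlation functions. In an experiment, neither $\Gamma$ nor the occupations are known beforehand, and the GGE is fitted. Let $\sigma$ be any GGE built from the $\hat n_m$. We call the correlation functions of $\Phi_j$ and of $\Phi_j\pm\Phi_l$, including $j=l$, the test functions. They involve at most four points.

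*Result 4.* Suppose that $C_\sigma\ge1/2$ and $|\bar C-C_\sigma|\le\delta$ for all test functions. Then, for every $f$,

$$|\bar C(f)-C_\sigma(f)|\le275\,p^4\Big(\delta+\frac{8s^2}{M}\Big).\tag{9}$$

The condition $C_\sigma\ge1/2$ holds when a pixel is short compared with the coherence length. The four-point function was identified as the first nontrivial test of a bosonic GGE in Ref. [4]. Equation (9) shows that in the trap it is also sufficient, without any clustering assumption. Fourth-moment criteria of this kind are familiar in probability theory [18,19]. The test can fail: a mixture of two thermal states violates the relation $\langle e^{2i\Phi_j}\rangle=\langle e^{i\Phi_j}\rangle^4$, which every $\sigma$ obeys.

The counting argument also extends beyond free phonons. In the repulsive Lieb-Liniger gas [20], a GGE corresponds to the rapidity distribution that maximizes the Yang-Yang entropy under the imposed constraints [21,22]. Let $\gamma$ be the dimensionless interaction strength, and let $s_{\rm th}$ be the entropy per particle of the thermal state with the given density and energy.

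*Result 5.* Fix any catalogue of charges $\sum_iF(k_i)$, where the $k_i$ are the rapidities and $|F|\le1$. For every rapidity distribution of finite energy, it suffices to constrain the density, the energy and at most

$$2(1+2/\gamma)^2\,s_{\rm th}/\varepsilon^2\tag{10}$$

of these charges to reproduce all of them to within $\varepsilon$ per particle.

For example, $F=\cos kz$ and $F=\sin kz$ give the Fourier transform of the rapidity distribution, uniformly in $z$.

In conclusion, the steady states of a split 1D Bose gas can be specified by a size-independent number of multipliers and certified at fourth order. Results 1–4 concern the harmonic model and its long-time average. They give no relaxation time and do not address the early-time plateau measured in Ref. [3]. Their errors grow with $p$, and the constants are too large to explain the particular number ten found there. Result 5 controls charges, and extending it to general correlation functions of the interacting gas is a natural next step.

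# Supplementary Materials

## Phase fluctuations in the trap

With interaction constant $g$ and Legendre polynomials $P_m$, the relative phase is [3,14,15]

$$\varphi(z,t)=\sum_{m=1}^M\sqrt{\frac{g(m+\frac12)}{R\hbar\omega_m}}\,P_m(z/R)\big(b_me^{-i\omega_mt}+b_m^\dagger e^{i\omega_mt}\big).\tag{S1}$$

We define $q=1-x_0^2$, $w=q^{-5/2}$ and

$$\tau=\frac{4gE_*}{(\hbar\omega R)^2},\qquad s=\frac{w\tau a^2}{\ell},\qquad h=2+\ln\frac{2E_*\ell}{\hbar\omega R}.\tag{S2}$$

The functions $\psi_m=[(m+\frac12)/m(m+1)]^{1/2}P_m'$, $m\ge1$, form an orthonormal basis on $[-1,1]$ with weight $1-x^2$. Set $\hat\xi_m=\hat E_m/E_*$, so that $\langle\hat\xi_m^2\rangle\le1$. Equations (5) and (S1) give

$$\hat X_{jl}=\tau\sum_{m=1}^M\hat\xi_m\alpha_{mj}\alpha_{ml},\qquad\alpha_{mj}=R^{-1/2}\int_{{\rm pixel}\ j}\psi_m(z/R)\,dz.\tag{S3}$$

Bernstein's inequality [23] states that $(m+\frac12)\sqrt{1-x^2}\,P_m(x)^2\le2/\pi$. Combining it with $(1-x^2)P_m'=m(m+1)(P_{m-1}-P_{m+1})/(2m+1)$ yields

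$$(1-x^2)^{5/4}|\psi_m(x)|\le\sqrt{\frac{m(m+1)}{2\pi(m+\frac12)}}\Big[(m-\tfrac12)^{-1/2}+(m+\tfrac32)^{-1/2}\Big]<1.$$

The middle expression is below $0.95$ for $m=1$ and below $(1+\sqrt{5/3})/\sqrt{2\pi}$ for $m\ge2$. Hence

$$\alpha_{mj}^2\le\frac{wa^2}{R}=\frac{s}{\tau M},\qquad\hat V_f=\sum_mc_m\hat\xi_m\quad\text{with}\quad0\le c_m\le\frac{sp^2}{M}.\tag{S4}$$

Results 1, 2 and 4 use the mode functions only through Eq. (S4). They therefore also hold if the imaging system replaces each pixel by a nonnegative profile of the same area inside the field of view.

Result 3 needs two more estimates. By Parseval's identity, for all real $f_j$,

$$a\sum_jf_j^2\le\sum_{m=1}^\infty\Big(\sum_jf_j\alpha_{mj}\Big)^2\le B\sum_jf_j^2,\qquad B=a/q.\tag{S5}$$

Evaluating the integral in Eq. (S3) and using Bernstein's inequality gives $\alpha_{mj}^2\le8R/[\pi\sqrt q\,m(m+1)]$. The modes $m>M$ thus contribute at most $8\ell/(\pi\sqrt q)$ to $\sum_m\alpha_{mj}^2$, and

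$$\sum_{m=1}^M\alpha_{mj}^2\ge\frac a2\qquad\text{if }a\ge\frac{16\ell}{\pi\sqrt q}.\tag{S6}$$

## Dephasing of the phonons

In this section we prove Result 1.

### Resonances

Write $m(m+1)=d\,k_m^2$ with $d$ squarefree and $k_m$ a positive integer, so that $\omega_m=k_m\,\omega\sqrt{d/2}$. We say that modes with the same $d$ form a class. Define $\eta_m>0$ by $\cosh\eta_m=2m+1$, which gives $\sinh\eta_m=2k_m\sqrt d$.

We use the standard composition of solutions of Pell's equation. For $m<m'$ in the same class, the subtraction formulas show that $\cosh(\eta_{m'}-\eta_m)$ is an odd integer larger than one. They also show that $\sinh(\eta_{m'}-\eta_m)$ is an integer multiple of $2\sqrt d$. Hence $\eta_{m'}-\eta_m=\eta_{m''}$ for some $m''\ge1$ in that class. In particular,

$$k_{m'}/k_m\ge e^{\eta_{m'}-\eta_m}\ge e^{\eta_1}=3+2\sqrt2>5.\tag{S7}$$

Let $M_d$ be the number of modes $m\le M$ in class $d$, and put $Y=4M+2$. Since $4m<e^{\eta_m}<Y$, we have $M_d\le(\ln Y)/\eta_1$. If $M_d\ge2$, then $\eta_m+\eta_{m''}<\ln Y$, so the class contains a mode with index below $\sqrt Y/4$. There are at most $\sqrt Y/4$ such classes. Using $(\ln Y)^2\le16\sqrt Y/e^2$, we obtain for $M\ge2$

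$$\sum_dM_d^2\le M+\frac{4Y}{e^2\eta_1^2}\le2M.\tag{S8}$$

The bound $2M$ is trivial for $M=1$.

### Time average

Square roots of distinct squarefree integers are linearly independent over the rationals [24]. By Weyl's equidistribution theorem, the time average is therefore an average over independent uniform angles $\theta_d$, with mode $m$ rotated by $k_m\theta_d$. We denote this average by an overline.

Split $\sum_jf_j\Phi_j=\sum_d\Phi^{(d)}(\theta_d)$ and $\hat V_f=\sum_d\hat V^{(d)}$ into classes. Then

$$\bar C=\Big\langle\prod_d\hat W_d\Big\rangle,\qquad\hat W_d=\overline{e^{i\Phi^{(d)}}}.$$

Each $\hat W_d$ has norm at most one and acts only on its own class.

By Eq. (S7), a product of at most four ladder operators survives the average only if it conserves every $\hat n_m$. Indeed, the largest $k_m$ whose occupation changes cannot be compensated by three smaller ones. Put $u_m=\sum_jf_ju_{mj}$ and $\hat v_m=u_m^2(2\hat n_m+1)$. Within one class, dropping its label,

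$$\overline{\Phi}=\overline{\Phi^3}=0,\qquad\overline{\Phi^2}=\hat V,\qquad\overline{\Phi^4}=3\hat V^2-\frac32\sum_m(\hat v_m^2-u_m^4)\le3\hat V^2.$$

Taylor's theorem gives

$$e^{ix}=1+ix-\tfrac12x^2-\tfrac i6x^3+x^2r(x)x^2,\qquad e^{-v/2}=1-\tfrac12v+v\,\tilde r(v)\,v,$$

with $|r|\le1/24$, and $|\tilde r|\le1/8$ for $v\ge0$. Let $\hat U$ act on the other classes and have norm at most one. It commutes with $\Phi$ and $\hat V$, so the Cauchy-Schwarz inequality gives

$$\big|\langle\hat U(\hat W-e^{-\hat V/2})\rangle\big|\le\tfrac1{24}\langle\overline{\Phi^4}\rangle+\tfrac18\langle\hat V^2\rangle\le\tfrac14\langle\hat V^2\rangle.$$

Replacing the factors $\hat W_d$ one at a time, we find

$$\big|\bar C-\langle e^{-\hat V_f/2}\rangle\big|\le\frac14\sum_d\big\langle(\hat V^{(d)})^2\big\rangle.\tag{S9}$$

By Eq. (S4), $\langle(\hat V^{(d)})^2\rangle\le(M_dsp^2/M)^2$. With Eq. (S8) this proves the first bound in Eq. (6).

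The second derivative of $e^{-v/2}$ lies between $0$ and $1/4$ for $v\ge0$. Hence, in any state,

$$0\le\langle e^{-\hat V_f/2}\rangle-e^{-\langle\hat V_f\rangle/2}\le\tfrac18{\rm Var}\,\hat V_f.\tag{S10}$$

Equation (S4) gives ${\rm Var}\,\hat V_f\le s^2p^4\Gamma$, which proves the second bound.

## Truncation of the generalized Gibbs ensemble

In this section we prove Results 2 and 3. We write $S$ for the von Neumann entropy and $D$ for the relative entropy.

### The truncated ensemble

The states obeying the constraints that define $\hat\rho_\Omega$ form a convex set. The bound on $\langle\hat J\rangle$ makes this set compact in trace norm and makes $S$ continuous on it. Since $S$ is strictly concave, there is a unique maximizer.

All constraints are sums of single-mode functions of the $\hat n_m$. Removing coherences in the Fock basis, or passing to the product of the marginals, preserves them and cannot lower $S$. Thus $\hat\rho_\Omega$ is a product of occupation-number distributions $\pi_m(n)$.

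The full GGE obeys the constraints, and its geometric distributions satisfy $\langle\hat\xi_m^2\rangle<2\langle\hat\xi_m\rangle^2\le2$. Its mean occupations are positive and can be varied slightly without violating $\langle\hat J\rangle<2M$. The constraint values therefore lie in the relative interior of their attainable range. Lagrange duality and the Gibbs variational principle then give Eq. (7), with $\lambda_0\ge0$.

A mode with mean occupation $\bar n$ has entropy at most

$$(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n=\int_{\bar n}^{\bar n+1}(1+\ln x)\,dx\le1+\ln(\bar n+\tfrac12).$$

The geometric mean of the energies $\langle\hat E_m\rangle$ is at most $\sqrt2E_*$, because $\langle\hat J\rangle\le2M$. The geometric mean of the $\omega_m$ is at least $\omega M/(\sqrt2e)$, because $M!\ge(M/e)^M$. Hence

$$0\le S(\hat\rho_\Omega)\le Mh.\tag{S11}$$

### Selection of the charges

Let $\Omega\subset\Omega'$, and write $\rho=\hat\rho_\Omega$ and $\rho'=\hat\rho_{\Omega'}$. The mixture $\rho_t=(1-t)\rho+t\rho'$ obeys the constraints of $\Omega$, so

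$$S(\rho)\ge S(\rho_t)\ge(1-t)S(\rho)+tS(\rho')+tD(\rho'\|\rho_t).$$

Dividing by $t$ and using the lower semicontinuity of $D$ as $t\to0$ gives the Pythagorean inequality [25],

$$S(\rho)-S(\rho')\ge D(\rho'\|\rho)=\sum_mD(\pi_m'\|\pi_m)\ge\sum_mH_m^2.$$

Here $H_m^2=\sum_n\big(\sqrt{\pi_m'(n)}-\sqrt{\pi_m(n)}\big)^2$ is the squared Hellinger distance. By the Cauchy-Schwarz inequality,

$$|\langle\hat\xi_m\rangle'-\langle\hat\xi_m\rangle|\le H_m\big(2\langle\hat\xi_m^2\rangle+2\langle\hat\xi_m^2\rangle'\big)^{1/2}.$$

We sum over $m$, using Eq. (S4) and the bound on $\langle\hat J\rangle$ in both states. For every pair $(j,l)$ this gives $|\langle\hat X_{jl}\rangle'-\langle\hat X_{jl}\rangle|\le(s/M)(8M\sum_mH_m^2)^{1/2}$. Therefore

$$S(\rho)-S(\rho')\ge\frac{M}{8s^2}\,\big|\langle\hat X_{jl}\rangle'-\langle\hat X_{jl}\rangle\big|^2.\tag{S12}$$

Now start from $\Omega=\emptyset$. As long as some $\langle\hat X_{jl}\rangle_\Omega$ differs from its initial value by more than $2\varepsilon$, add that pair to $\Omega$. By Eq. (S12), each step lowers the entropy by more than $M\varepsilon^2/(2s^2)$. By Eq. (S11), the iteration stops after at most $2hs^2/\varepsilon^2$ steps. At that point $\langle\hat V_f\rangle_\Omega$ is within $2\varepsilon p^2$ of its initial value for every $f$, and

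$$\big|e^{-\langle\hat V_f\rangle_\Omega/2}-C_{\rm GGE}(f)\big|\le\varepsilon p^2.$$

It remains to account for the non-Gaussianity of $\hat\rho_\Omega$. This state is invariant under the rotation of each mode separately, so Eq. (S9) holds with one mode per class. Moreover, $\sum_mc_m^2\langle\hat\xi_m^2\rangle_\Omega\le2s^2p^4/M$. The error in Eq. (S9) is therefore at most $s^2p^4/(2M)$. Because the modes are independent, the error in Eq. (S10) is at most $s^2p^4/(4M)$. Adding the three errors proves Eq. (8).

For the finite-precision version, divide $[-s,s]$ into fixed intervals of length at most $\varepsilon$. Constrain each selected charge only to the interval that contains its initial value. The constraint sets are still convex and nested, and each step still moves the selected charge by more than $\varepsilon$. The same error bound follows with $|\Omega|\le8hs^2/\varepsilon^2$.

### Optimality

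For signs $\nu_m=\pm1$, consider the GGE with $\langle\hat\xi_m\rangle=\frac12+\frac16\nu_m$. It exists because $E_*\ge2\hbar\omega_M$, and it obeys Eq. (3). Its charges are

$$\langle\hat X_{jl}\rangle=X_{jl}^0+\frac\tau6A_{jl}(\nu),\qquad A_{jl}(\nu)=\sum_{m=1}^M\nu_m\alpha_{mj}\alpha_{ml},$$

where $X^0$ does not depend on $\nu$. By Eq. (S5), the matrix $A$ has norm at most $B$. Hence $\sum_lA_{jl}^2\le B^2$ in every row.

Let $C_\pm$ be the correlation functions of $\Phi_j\pm\Phi_l$. They are at least $e^{-2\tau B}$, and $\langle\hat X_{jl}\rangle=\frac12\ln(C_-/C_+)$. If one entry of the list serves both $\nu$ and $\nu'$, their correlation functions differ by at most $2\varepsilon$. It follows that $|A_{jl}(\nu)-A_{jl}(\nu')|\le12\varepsilon e^{2\tau B}/\tau$. We define

$$\kappa=\frac{\ell}{16\sqrt2\,wB},\qquad k=\Big\lfloor\Big(\frac{\kappa\tau Be^{-2\tau B}}{12\varepsilon}\Big)^2\Big\rfloor,\qquad\theta=\frac{2\kappa B}{\sqrt k},$$

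and take $\varepsilon_0$ small enough that $k\ge1$. Then two sign patterns served by the same entry satisfy

$$|A_{jl}(\nu)-A_{jl}(\nu')|\le\theta/2\qquad\text{for all }j,l.\tag{S13}$$

We next construct many distinguishable states at random. Choose, uniformly and independently, a pixel $j$, a set $I$ of $k$ pixels, and signs $\zeta_l$. Put

$$Y_m=\sum_{l\in I}\zeta_l\alpha_{mj}\alpha_{ml},\qquad\nu_m={\rm sign}\,Y_m,$$

with ${\rm sign}\,0=1$. Then $\sum_{l\in I}|A_{jl}|\ge\sum_{l\in I}\zeta_lA_{jl}=\sum_m|Y_m|$.

Khintchine's inequality [26] states that $\mathbb E|\sum_l\zeta_lx_l|\ge(\sum_lx_l^2/2)^{1/2}$. Here each $|x_l|$ is at most $wa^2/R$, so $(\sum_lx_l^2)^{1/2}\ge R\sum_lx_l^2/(\sqrt k\,wa^2)$. With $\mu_m=L^{-1}\sum_j\alpha_{mj}^2$, averaging over $j$ and $I$ gives

$$\mathbb E\sum_m|Y_m|\ge\frac{\sqrt k\,R}{\sqrt2\,wa^2}\sum_m\mu_m^2\ge\frac{\sqrt k\,\ell}{4\sqrt2\,w}=4\kappa B\sqrt k.$$

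In the second step we used Eq. (S6), which implies $\sum_m\mu_m^2\ge a^2/(4M)$.

Let $Q$ be the number of $l\in I$ with $|A_{jl}|\ge\theta$. The row bound gives $\sum_{l\in I}|A_{jl}|\le k\theta+B\sqrt Q$, and hence $\mathbb E\sqrt Q\ge2\kappa\sqrt k$. Since $Q\le k$, the event $Q\ge\kappa^2k$ has probability at least $\kappa$.

Finally, fix one representative $\nu'$ for each list entry that serves some sign pattern. By Eq. (S13), on the above event $I$ contains at least $\kappa^2k$ elements of the set $\{l:|A_{jl}(\nu')|\ge\theta/2\}$ for some representative. This set has at most $4B^2/\theta^2=k/\kappa^2$ elements. For fixed $\nu'$ and $L\ge k/\kappa^2$, such an overlap has probability at most $2^k(k/\kappa^2L)^{\kappa^2k}$. The number of entries is therefore at least

$$\kappa\,2^{-k}\big(\kappa^2L/k\big)^{\kappa^2k}.$$

This exceeds $L^{\kappa^2k/2}$ for large $L$. Since $k\ge{\rm const}/\varepsilon^2$, Result 3 follows.

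## Higher-order correlation functions

We now prove Result 4. The $\hat X_{jl}$ commute, so we treat them as random variables distributed according to the initial state. Let $Z_{jl}=\hat X_{jl}-\langle\hat X_{jl}\rangle_\sigma$. Fix $j$ and $l$, possibly equal, and write

$$y=e^{-Z_{jj}/2},\qquad y'=e^{-Z_{ll}/2},\qquad Z=Z_{jl}.$$

The variables $y$, $y'$, $y^4$, $y'^4$ and $yy'e^{\pm Z}$ are the ratios $e^{-\hat V_f/2}/C_\sigma(f)$ for test functions. These have $p\le2$. By Result 1 and the hypothesis, each of the variables has a mean within $\delta'=2(\delta+8s^2/M)$ of one. Consequently,

$$G=2yy'\cosh Z+y^4+y'^4-6y-6y'+8$$

has mean at most $16\delta'$. On the other hand, $y^4-4y+3=(y-1)^2(y^2+2y+3)\ge3(y-1)^2$ gives

$$G\ge2yy'(\cosh Z-1)+2(y-1)^2+2(y'-1)^2.\tag{S14}$$

Let $\tilde Z$ be $Z$ clipped to $[-1,1]$. We claim that

$$\tilde Z^2\le4G,\qquad|yy'\sinh Z-\tilde Z|\le4G.\tag{S15}$$

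If $y,y'\ge1/2$, then Eq. (S14) gives $G\ge Z^2/4$. Otherwise it gives $G\ge1/2$. This proves the first inequality.

For the second, suppose first that $|Z|\le1$. Since $|\sinh Z-Z|\le\cosh Z-1$, the left side is at most

$$yy'(\cosh Z-1)+\big(|y-1|+|y'-1|\big)|Z|+|y-1||y'-1|\le\tfrac12G+2G+\tfrac14G.$$

If $|Z|>1$, the two terms have the same sign. Their magnitudes obey $|\tilde Z|=1\le4G$ and $yy'|\sinh Z|\le\frac12\coth(\frac12)\,G<4G$. This proves Eq. (S15).

Since $|\langle yy'\sinh Z\rangle|\le\delta'$, we obtain for all $j,l$

$$|\langle\tilde Z_{jl}\rangle|\le65\delta',\qquad\langle\tilde Z_{jl}^2\rangle\le64\delta',\qquad{\rm Prob}(|Z_{jl}|>1)\le64\delta'.$$

Now take any nonzero integer vector $f$, and put $\Delta=\sum_{jl}f_jf_l\tilde Z_{jl}$, so that $|\Delta|\le p^2$. At most $p^2$ pairs contribute. If none of them is clipped, then $\Delta=\hat V_f-\langle\hat V_f\rangle_\sigma$, and Taylor's theorem gives

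$$\big|e^{-\hat V_f/2}-C_\sigma(f)+\tfrac12C_\sigma(f)\Delta\big|\le\Delta^2/8.$$

Otherwise, which has probability at most $64p^2\delta'$, the left side is at most $1+p^2/2$. Averaging gives

$$\big|\langle e^{-\hat V_f/2}\rangle-C_\sigma(f)\big|\le\Big[\tfrac{65}2p^2+8p^4+64p^2\big(1+\tfrac12p^2\big)\Big]\delta'\le137p^4\delta'.$$

Adding the error from Result 1 proves Eq. (9).

## The interacting gas

We use units $\hbar=2m_{\rm atom}=1$, with coupling $c>0$, density $n$ and $\gamma=c/n$. A macrostate is a rapidity density $0\le\varrho\le\varrho_s$, where [21,22]

$$\varrho_s=\frac1{2\pi}+\mathcal K*\varrho,\qquad\mathcal K(k)=\frac{c}{\pi(c^2+k^2)}.$$

With $\varrho_h=\varrho_s-\varrho$, its entropy per length is

$$\mathcal S[\varrho]=\int(\varrho_s\ln\varrho_s-\varrho\ln\varrho-\varrho_h\ln\varrho_h)\,dk\ge0.$$

We fix the density and the selected charges, and we bound the energy by its initial value. These constraints define a convex set.

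Consider two macrostates of density $n$, their difference $\chi$, and the segment $\varrho_t$ between them. At a point of this segment, set $\vartheta=\varrho/\varrho_s$ and $\phi=\chi-\vartheta\,\mathcal K*\chi$. Differentiating twice and applying the Cauchy-Schwarz inequality gives

$$-\frac{d^2\mathcal S}{dt^2}=\int\frac{\phi^2}{\varrho(1-\vartheta)}\,dk\ge\frac{\|\phi\|_1^2}{n}.$$

For $0<t<1$, the function $\phi$ vanishes wherever the denominator does, and those points are omitted.

Multiply $|\chi|\le|\phi|+\vartheta\,\mathcal K*|\chi|$ by $\varrho_s$ and integrate. Since $\mathcal K$ is even,

$$\int\varrho_s|\chi|\le\int\varrho_s|\phi|+\int\Big(\varrho_s-\frac1{2\pi}\Big)|\chi|.$$

As $2\pi\varrho_s\le1+2/\gamma$, this implies $\|\chi\|_1\le(1+2/\gamma)\|\phi\|_1$. The entropy is therefore strongly concave,

$$-\frac{d^2\mathcal S}{dt^2}\ge\frac{\|\chi\|_1^2}{n(1+2/\gamma)^2}.\tag{S16}$$

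By Eq. (S16), maximizing sequences converge in $L^1$. The constraints survive this limit. So does the entropy, because its integrand is at most $\varrho\,({\rm const}+|k|)+e^{-|k|}$, whose tails are uniformly small at bounded energy. Each constraint set thus has a unique maximizer.

The slope of $\mathcal S$ at the maximizer is nonpositive in every allowed direction. Integrating Eq. (S16), any other allowed macrostate has an entropy lower by at least $\|\chi\|_1^2/[2n(1+2/\gamma)^2]$.

We start from the thermal state, with $\mathcal S=ns_{\rm th}$, and repeatedly impose a charge that is wrong by more than $\varepsilon$ per particle. Since $|F|\le1$, each step has $\|\chi\|_1>n\varepsilon$. It therefore lowers $\mathcal S$ by more than $n\varepsilon^2/[2(1+2/\gamma)^2]$. Because $\mathcal S\ge0$, the number of steps is bounded by Eq. (10), which proves Result 5.
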